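# Logarithmic correction to anisotropic scaling in sheared three-dimensional Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perpendicular correlations of three-dimensional Ising models at infinite shear velocity are derived from the spin dynamics, for two shear normals. We prove that at the bulk critical temperature the correlation length of a film of thickness $L$ grows as $(L/\ln L)^{1/2}$, and not as the pure power $L^{1/2}$ predicted by dimensional analysis. On this scale the correlation function has Ornstein-Zernike form, with an exact amplitude and an error of order $(\ln L)^{-2}$. The correlation length follows from an explicit self-consistency equation. For sheared chains this equation reproduces the published Monte Carlo fit within 2% for $64\le L\le1024$, without any adjustable parameter.

## Introduction

The steady state of a driven system is in general not known explicitly, so that exact statements on its critical behavior are rare, even for the driven lattice gas [1]. Ising models with moving layers [2] offer a way forward. At infinite velocity the neighboring layers act as fluctuating fields, which allowed Hucht to calculate the critical temperature $T_c$ in many geometries [3]. In two dimensions the transition was subsequently found to be strongly anisotropic, with exponent $\theta=3$ [4].

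Hucht and Angst [5] treated two three-dimensional geometries. From a dimensional analysis and a Gaussian approximation they concluded that, in a system of length $L$ along the flow, the perpendicular correlations at $T_c$ obey

$$\xi_\perp\simeq A\,L^{1/\theta},\quad\theta=2,\qquad G(r)\simeq\hat G\,L^{-1}K_0(r/\xi_\perp).\tag{1}$$

Their simulations confirmed the Bessel function. However, small systems showed $\theta_{\rm eff}\approx3$, and a large empirical correction term was needed to fit $\xi_\perp$. Later studies addressed finite velocities, by renormalization of a continuum model [6] or for sliding chains [7]. To our knowledge Eq. (1) has not been revised.

There is reason to doubt it. The zero mode of a film acquires a mass from fluctuations [8], and for a two-dimensional field this mass contains a logarithm. In the equilibrium Ising model with Kac interactions the logarithm shifts the critical temperature [9]. Mourrat and Weber proved that the dynamics of that model near the shifted point converges to the $\Phi^4_2$ equation on a torus [10]. Their theorem does not apply here, since sheared models violate detailed balance, contain short-range couplings of order one, and are observed in the steady state of an arbitrarily wide film. Stationary critical fluctuations without detailed balance were recently obtained for a one-dimensional model with a single slow mode [11].

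In the following we calculate the steady-state correlation function of both geometries with a controlled error. The second relation in Eq. (1) is proved and $\hat G$ is determined, whereas the first holds only with $A=0$ and has to be replaced.

## Model

The spins $\sigma_z=\pm1$ occupy sites $z=(i,x)$ of a periodic lattice. The coordinate $x=1,\dots,L$ runs along the flow, and $i$ labels the *lines*, which form an $L_\perp\times L_\perp$ lattice with $L_\perp\ge L$. All reduced couplings equal $K=1/T$, and $\tau=\tanh K$. A *layer* is a subsystem that moves rigidly.

- In the 1+2d geometry each line is a layer, and it slides past its $f=4$ neighbors.
- In the 2+1d geometry a layer is a plane of fixed $i_1$, and each line slides past its $f=2$ neighbors in the adjacent planes.

We write $j\sim i$ for these sliding partners and $m_i=L^{-1}\sum_x\sigma_{(i,x)}$.

Infinite velocity is represented by the fluctuating fields of Ref. [3]: in each update, one spin is drawn independently from each partner line. Averaging the multiplicative rate over these draws gives the flip rate

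$$c_z=c_z^0\prod_{j\sim i}(1-\tau\sigma_zm_j)=c^0_z\,\gamma_i\,e^{-\sigma_zh_i},\qquad h_i=\sum_{j\sim i}\operatorname{artanh}(\tau m_j).\tag{2}$$

Here $c_z^0\propto\exp(-K\sigma_z\sum_{z'}\sigma_{z'})$ contains the neighbors within the layer, and $\gamma_i=\prod_{j\sim i}(1-\tau^2m_j^2)^{1/2}$. The description in Ref. [5] uses one random displacement for all partners. Our proof concerns Eq. (2), the model on which the exact $T_c$ is based.

The generator is $\mathcal L=\sum_zc_z\nabla_z$, where $\nabla_zF=F(\sigma^z)-F(\sigma)$ and $\sigma^z$ has spin $z$ flipped. The steady state $\varrho$ is unique, and its averages are written $\langle\cdot\rangle$.

If all other layers are frozen, a layer obeys detailed balance with respect to its Ising measure $\pi_h$ in the fields $h_i$. Let $m_i^{\rm eq}(h)=\pi_h(m_i)$, let $\boldsymbol\chi_{ij}$ and $\boldsymbol\chi_{ijkl}$ be its first and third derivatives at $h=0$, and put $\chi=\sum_j\boldsymbol\chi_{0j}$. The distance from criticality is

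$$\varepsilon=1-f\tau\chi .\tag{3}$$

It vanishes linearly in $t=T/T_c-1$, with $T_c=5.6426\ldots$ for 1+2d and $T_c=5.2647\ldots$ for 2+1d [3,5].

Near $T_c$ we have $4\tau<0.76$, so a layer satisfies Dobrushin's condition in arbitrary fields. We use three known consequences, all uniform in size and fields [12–14].

- **(E1)** Joint cumulants of exponentially localized functions decay exponentially with the length of the shortest tree connecting their centers.
- **(E2)** Under heat-bath dynamics for a time $s$, the vector of oscillations $\max|\nabla_zF|$ is bounded by $e^{-s(1-\tau\mathbb A)}$ applied to its initial value. Here $\mathbb A$ is the adjacency matrix of the layer.
- **(E3)** Under the rates (2) with all $m_j$ frozen at a common value, the mean of $\sigma_z$ approaches equilibrium within $Ce^{-cs}$, for every initial state.

Throughout, $C$ and $c$ are positive constants independent of $L$ and $L_\perp$.

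## Anisotropic scaling

We study $G(r)=\langle m_0m_r\rangle$. The rates are invariant under a shift of any single layer along the flow. Hence $G$ equals the spin correlation function of Ref. [5] for lines in different layers. Within a plane it is the average of that function over the offset along the flow.

Set $\varphi_i=\sqrt L\,m_i$ and $(S\varphi)_i=\tau\sum_{j\sim i}\varphi_j$, and define the symmetric probability kernel $P$ by $\boldsymbol\chi S=(1-\varepsilon)P$. By (E1), Taylor expansion gives

$$\sqrt L\,m_i^{\rm eq}(h)=(P\varphi)_i+E_i,\qquad E_i=\frac1L\sum_{jkl}V_{ijkl}\varphi_j\varphi_k\varphi_l-\varepsilon(P\varphi)_i+R_i ,\tag{4}$$

with $|R_i|\le CL^{-2}\sum_je^{-c|i-j|}|\varphi_j|^5$. The vertex $V$ is symmetric in $j,k,l$, decays exponentially, and is defined by

$$\sum_{jkl}V_{ijkl}\varphi_j\varphi_k\varphi_l=\frac{\tau^2}3(\boldsymbol\chi S\varphi^3)_i+\frac16\sum_{jkl}\boldsymbol\chi_{ijkl}(S\varphi)_j(S\varphi)_k(S\varphi)_l .$$

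The coupling $g=-\sum_{jkl}V_{0jkl}$ is positive, as shown after Eq. (10).

The symbol of $\mathcal D=1-P$ is comparable to $|k|^2$ on the whole Brillouin zone, and equals $D_1k_1^2+D_2k_2^2+O(k^4)$. We introduce

$$C^\mu=\boldsymbol\chi(\mu+\mathcal D)^{-1},\qquad\hat G=\frac{\chi}{2\pi\sqrt{D_1D_2}},\qquad a=\frac32\,g\hat G .\tag{5}$$

The two-dimensional Green function behaves as $\frac12\hat G\ln(1/\mu)$ for small $\mu$, so that

$$-3\sum_{jkl}V_{0jkl}C^\mu_{jk}=a\ln(1/\mu)+b+O(\mu^{1/2}),\tag{6}$$

which defines the constant $b$. From now on $\mu$ is the unique positive solution of

$$L\mu=L\varepsilon+a\ln(1/\mu)+b .\tag{7}$$

Our aim is the following statement.

**Theorem.** *Fix $x_0\ge0$. In both geometries, for all large $L$, all $L_\perp\ge L$ and all temperatures with $-a/24\le L\varepsilon/\ln L\le x_0$,*

$$\max_r\big|L\,G(r)-C^\mu(r)\big|\le C\,(\ln L)^{-2}.\tag{8}$$

The range includes $T=T_c$, and $\mu$ is of order $\ln L/L$ throughout. The next three sections contain the proof.

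## Local equilibrium

Let $\lambda=\ln L$, $n=L^{1/12}$ and $\vartheta=n^{-1/2}=L^{-1/24}$. We write $F\lesssim F'$ for $F\le CF'$, and $F\prec F'$ for $F\le C\lambda^CF'$. The norms $\|\cdot\|_p$ refer to the steady state and do not depend on the line, while $|\cdot|_p$ is the $\ell^p$ norm of a kernel. Estimates are expressed through

$$\Lambda=1+\|\varphi\|_4,$$

which will be bounded at the end. We do not distinguish kernels and layer cumulants on the torus from those on the infinite lattice, as the differences contribute less than any power of $1/L$.

Let $\mathsf d$ denote a nearest-neighbor difference in $i$. The random walk kernel $p_s=e^{-s\mathcal D}$ satisfies [15]

$$|p_s|_\infty\lesssim(1+s)^{-1},\qquad|\mathsf dp_s|_1\lesssim(1+s)^{-1/2},\qquad|\mathcal Dp_s|_1\lesssim(1+s)^{-1}.\tag{9}$$

With $Q=p_n$ and $B=\int_0^np_s\,ds$ we split the field into a smooth and a rough part,

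$$W=Q\varphi,\qquad Y=\varphi-W=B\mathcal D\varphi .$$

**A first bound on the magnetization.** Consider a layer in a uniform field $h\ge0$ and put $y=\tanh h$. By the Lee-Yang theorem [16], $m^{\rm eq}$ is an average of $yu/[1+(u-1)y^2]$ over numbers $u\ge1$, one for each zero, whose mean is $\chi$. Concavity in $u$ gives $m^{\rm eq}\le\chi y/[1+(\chi-1)y^2]$.

If all partners have magnetization $\bar m\in[0,1]$, then $y\le f\tau\bar m=(1-\varepsilon)\bar m/\chi$. The bound increases with $y$ in this range, so

$$m^{\rm eq}\le\frac{(1-\varepsilon)\bar m}{1+(\chi-1)(1-\varepsilon)^2\bar m^2/\chi^2}\le\bar m-c\bar m^3+C\lambda/L .\tag{10}$$

Expansion at $T_c$ shows that $g\ge(\chi-1)/\chi^2>0$.

The rates (2) preserve the order of configurations. Suppose that $m_j\le\bar m$ within distance $2\lambda^3$ of line $i$ during a time $\lambda^2$. Using the same Poisson clocks, run a copy of the layer from the all-plus state, with its partners frozen at $\bar m$. At the final time the following statements hold, each up to a probability $L^Ce^{-c\lambda^2}$:

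- The copy dominates the true configuration on line $i$, because no chain of updates arrives from distance $\lambda^3$.
- On line $i$ the copy agrees with an equilibrium sample, by (E3).
- This sample has $m_i\le m^{\rm eq}+\lambda/\sqrt L$, because by (E1) the variance of $\varphi_i$ is bounded in every field.

We apply this on a time grid of spacing $L^{-1/2}$. Between grid points $m_i$ changes by $O(L^{-1/2})$, up to an even smaller probability. The bound $\bar m$ thus improves to $\bar m-c\bar m^3+C\lambda/\sqrt L$ in a slightly smaller space-time region. Starting from $\bar m=1$, at most $\sqrt L$ steps lead to $\bar m\prec L^{-1/6}$, and only polynomially many exceptional events are involved.

By spin reversal, $|\varphi_i|\prec L^{1/3}$ except with probability $e^{-c\lambda^2}$. Consequently $\Lambda\prec L^{1/3}$ and $\langle|\varphi|^p\rangle\prec L^{(p-4)/3}\Lambda^4$ for $p\ge4$. In particular,

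$$\|\varphi^2\|_4\prec L^{1/3}\Lambda,\quad\|\varphi^3\|_2\prec L^{1/3}\Lambda^2,\quad\|\varphi^5\|_{4/3}\prec L^{2/3}\Lambda^3,\quad\|E\|_4\prec L^{-1/3}\Lambda .\tag{11}$$

By Hölder's inequality the same bounds hold for products of $\varphi$ and $W$ on different lines.

**Entropy production.** A *form* is a family of functions with $\omega_z(\sigma^z)=-\omega_z(\sigma)$, and we put $\delta\omega=\sum_zc_z\omega_z$. For any function $F$, $(\bar F\omega)_z=(F+\frac12\nabla_zF)\omega_z$ is again a form, and

$$F\,\delta\omega=\delta(\bar F\omega)-\tfrac12\sum_zc_z\omega_z\nabla_zF .\tag{12}$$

The time-reversed process has rates $c_z^*(\sigma)=\varrho(\sigma^z)c_z(\sigma^z)/\varrho(\sigma)$. Split $c_z=c_z^-+e_z$ with $c_z^-=\min(c_z,c_z^*)$. The rates $c^-$ obey detailed balance with respect to $\varrho$, so every form satisfies

$$\langle\delta\omega\rangle=\sum_z\langle e_z\omega_z\rangle .\tag{13}$$

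As in the entropy method [17], we compare $\varrho$ with a Gibbs measure, namely $\nu\propto\pi_0\exp(L\tau\sum m_im_j)$, where the sum runs over pairs $i\sim j$. Equation (2) gives

$$\ln\frac{c_z}{c_z^*}=-\nabla_z\ln\frac\varrho\nu-2\sigma_z\Big(h_i-\tau\sum_{j\sim i}m_j\Big).$$

Multiply by $e_z$, sum over $z$ and average. The gradient term drops out by Eq. (13) and stationarity. On the left, $e_z\ln(c_z/c_z^*)\ge e_z^2/c_z$, while the last bracket is of third order in $m$. All sites are equivalent, so the Cauchy-Schwarz inequality yields

$$\|e_z\|_2\lesssim\|m^3\|_2\prec L^{-7/6}\Lambda^2 .\tag{14}$$

**Fluctuations of a layer.** We call $\Phi_i=L^{-1/2}\sum_x\Phi_{(i,x)}$ a *line observable* if $|\Phi_z|\lesssim1$ and $|\nabla_{z'}\Phi_z|\lesssim e^{-c|z-z'|}$ for all $z'$ in the layer of $i$. Dependence on the other layers is allowed.

Freeze the other layers, and let $\hat c_z$ and $\hat{\mathcal L}$ be the heat-bath rates and generator for $\pi_h$. By (E2), $u=-\int_0^\infty(e^{s\hat{\mathcal L}}\Phi_i-\pi_h\Phi_i)\,ds$ is a line observable. The ratio $\hat c_z/c_z$ is bounded and independent of $\sigma_z$, and flips in a layer do not change the fields acting on it. Hence $\omega_z=(\hat c_z/c_z)\nabla_zu$, set to zero outside the layer, is a form, and

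$$\Phi_i-\pi_h\Phi_i=\delta\omega,\qquad|\omega_{(j,x)}|\lesssim L^{-1/2}e^{-c|i-j|}.\tag{15}$$

For $\Phi_i=\varphi_i$ we call this form $\omega^i$. With Eq. (4) we get the exact identity

$$(\mathcal D\varphi)_i=\delta\omega^i+E_i .\tag{16}$$

Such representations control fourth moments. Let $F=\delta\omega+F'$ with $|F|\lesssim\sqrt L$ and $|\omega_{(j,x)}|\le L^{-1/2}\beta_j$. Suppose that $|\nabla_{(j,x)}F|\le L^{-1/2}\alpha_j$ on the support of $\omega$, with $\alpha_j\lesssim1$. Put $N=\|F\|_4+L^{-1/2}$, apply Eqs. (12) and (13) to $F^3\delta\omega$, and use $\|F^3\|_2\lesssim\sqrt L\,N^2$. This gives

$$N^4\lesssim N^2\Big(\sum_j\alpha_j\beta_j+L|\beta|_1\|e_z\|_2\Big)+N^3\|F'\|_4+L^{-2},$$

and therefore

$$\|F\|_4\prec\Big(\sum_j\alpha_j\beta_j\Big)^{1/2}+|\beta|_1^{1/2}L^{-1/12}\Lambda+\|F'\|_4+L^{-1/2}.\tag{17}$$

We apply this to Eq. (15), and then to $Y=B\,\delta\omega+BE$, for which $|\alpha|_1\lesssim1$, $|\beta|_\infty\lesssim\lambda$ and $|\beta|_1\lesssim n$. The results are

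$$\|\Phi_i-\pi_h\Phi_i\|_4\prec\Lambda,\qquad\|Y\|_4\prec1+\vartheta\Lambda .\tag{18}$$

## Coarse graining

**The slow variable.** Let $\mathcal L_0=\sum_zc_z^0\nabla_z$. Following the corrector method [18], we define $X_i=\int_0^\infty e^{s\mathcal L_0}\varphi_i\,ds$, so that $\mathcal L_0X_i=-\varphi_i$. By (E3) and the finite speed of propagation, $X_i$ is a line observable.

Put $\boldsymbol\chi^X_{ij}=\pi_0(X_i\varphi_j)$. The sum $\sum_j\boldsymbol\chi^X_{0j}$ is bounded above by (E1). It is bounded below by the Cauchy-Schwarz inequality for the positive operator $-\mathcal L_0$, applied to the total magnetization of the layer. We may thus choose the unit of time such that this sum equals $\chi$.

Now $\pi_h(X-\varphi)$ equals $(\boldsymbol\chi^X-\boldsymbol\chi)S\varphi$, up to terms of order $\varphi^2/\sqrt L$. This kernel has zero sum, so its convolution with $Q$ has $\ell^1$ norm $O(\vartheta)$. We apply Eq. (17) to $Q(X-\varphi)$, with $\sum\alpha_j\beta_j\lesssim1/n$ and $|\beta|_1\lesssim1$, and find

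$$\|QX-W\|_4\prec\vartheta\Lambda .\tag{19}$$

The quantity $\mathcal LX_i+\varphi_i=\sum_z(c_z-c_z^0)\nabla_zX_i$ is a sum over $j$ of line observables with amplitudes $e^{-c|i-j|}\sum_{k\sim j}|m_k|$. Its $\pi_h$ average is $\sqrt L\,m_i^{\rm eq}$, because $\pi_h(\mathcal LX_i)=0$. Equations (4) and (15) then give

$$dX=(-\mathcal D\varphi+E+\delta\eta)\,ds+dM,\qquad|\eta^i_{(j,x)}|\lesssim L^{-1/2}e^{-c|i-j|}\sum_ke^{-c|i-k|}|m_k| ,\tag{20}$$

where $M$ is a martingale with covariation rate $\Gamma^X_{ij}=\sum_zc_z\nabla_zX_i\nabla_zX_j$.

We also need $\Gamma_{ij}=L^{-1/2}\sum_x(c\,\sigma\,\omega^i)_{(j,x)}$. By Eq. (12) and detailed balance in the layer, $\pi_h\Gamma_{ij}$ is the covariance of $\varphi_i$ and $\varphi_j$ in $\pi_h$. Similarly, $\Gamma_{ij}^X$ has mean $2\boldsymbol\chi^X_{ij}$ for uncoupled layers. Both $\sqrt L\,\Gamma_{ij}$ and $\sqrt L\,\Gamma^X_{ij}$ are sums of line observables of total amplitude $O(e^{-c|i-j|})$. The fields and partner magnetizations change the means only by $O(m)$, so Eq. (18) implies

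$$\|\Gamma_{ij}-\boldsymbol\chi_{ij}\|_4+\|\Gamma^X_{ij}-2\boldsymbol\chi^X_{ij}\|_4\prec e^{-c|i-j|}\Lambda/\sqrt L .\tag{21}$$

**Time averaging.** We run the stationary process for all real times. The response to a stationary force $\Psi$ is

$$(\mathcal G\Psi)(s)=\int_0^\infty e^{-\mu s'}p_{s'}\Psi(s-s')\,ds' .$$

By Eq. (9), $(\mu+\mathcal D)\mathcal G$ and $\mathcal{DG}$ have norm $O(\lambda)$ for every $\|\cdot\|_p$. We write $\Psi\approx0$ if

$$\Psi=\Psi'+\Psi'',\qquad\|\mathcal G\Psi'\|_4\prec\vartheta\Lambda,\qquad\|\Psi''\|_{4/3}\prec\vartheta\Lambda^3/L .$$

Consider a translation covariant family of forms with $|\zeta^i_{(j,x)}|\le L^{-1/2}\beta_{i-j}A_{ij}(\sigma)$ and $\|A_{ij}\|_4\le A$. We claim that

$$\delta\zeta\approx0\qquad\text{if}\qquad|\beta|_1A\prec\vartheta L^{-1/3}\Lambda .\tag{22}$$

Take $\Psi'=\sum_zc_z^-\zeta_z$ and $\Psi''=\sum_ze_z\zeta_z$. Hölder's inequality and Eq. (14) give $\|\Psi''\|_{4/3}\prec L^{-2/3}|\beta|_1A\Lambda^2$, as required.

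For $\Psi'$ we use forward and backward martingales [19]. Let $\tilde\zeta(s)=e^{\mu s}\sum_ip_{-s}(i)\zeta^i$ for $s<0$, so that $I=\int\sum_zc_z^-\tilde\zeta_z\,ds$ is $\mathcal G\Psi'$ at the origin. Let $\Sigma$ be the sum of $(c_z^-/c_z)\tilde\zeta_z$ over all flips, evaluated just before each flip.

Then $\Sigma-I$ is the endpoint of a martingale. By the definition of $c^*$ and the antisymmetry of forms, $\Sigma+I$ is the endpoint of a martingale of the reversed process. For both, the squares and fourth powers of the jumps have compensators bounded by $C\int\sum_z\tilde\zeta_z^2\,ds$ and $C\int\sum_z\tilde\zeta_z^4\,ds$, respectively. The Burkholder-Rosenthal inequality gives

$$\|I\|_4\lesssim|\beta|_1A\Big(1+\int_0^\infty e^{-2\mu s}|p_s|_2^2\,ds\Big)^{1/2}\lesssim|\beta|_1A\sqrt\lambda ,$$

which proves Eq. (22). In particular $\delta\eta\approx0$, since there $|\beta|_1A\lesssim\Lambda/\sqrt L$.

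**The cubic term.** We now replace $\varphi$ by $W$ in $E$, in the spirit of the second-order Boltzmann-Gibbs principle [20]. Let $F$ be a product of at most two factors $\varphi_k$ or $W_k$, and let $\partial_j=\partial/\partial\varphi_j$. Equation (12) becomes

$$F\,\delta\omega^i=\delta(\bar F\omega^i)+\sum_j\Gamma_{ij}\partial_jF+O(L^{-1/2}).$$

Inserting this in $Y=B(\delta\omega+E)$ and using Eqs. (11) and (21), we obtain

$$Y_iF=\sum_j(B\boldsymbol\chi)_{ij}\partial_jF+\delta\zeta+E',\qquad\|E'\|_{4/3}\prec nL^{-1/3}\Lambda^3 ,\tag{23}$$

where $\zeta$ has $|\beta|_1A\prec nL^{1/3}\Lambda$. After division by $L$, the last two terms are $\approx0$.

We apply Eq. (23) to each term of

$$\varphi_j\varphi_k\varphi_l-W_jW_kW_l=Y_j\varphi_k\varphi_l+W_jY_k\varphi_l+W_jW_kY_l ,$$

and once more, with $F=1$, to the resulting linear terms. With $C^>=(1+Q)B\boldsymbol\chi$ this gives

$$L^{-1}\varphi_j\varphi_k\varphi_l\approx L^{-1}\big(W_jW_kW_l+C^>_{jk}W_l+C^>_{jl}W_k+C^>_{kl}W_j\big).\tag{24}$$

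On the right every $W_j$ may be replaced by $W_i$, since $\|W_j-W_i\|_4\lesssim|i-j|\vartheta\Lambda$ and $V$ decays exponentially.

Define $C^Z=Q^2\boldsymbol\chi^X(\mu+\mathcal D)^{-1}$ and $\kappa=C^Z(0)$. We have $(1-Q^2)C^\mu=C^>-\mu(1+Q)BC^\mu$, where the last term is $O(\mu n\lambda)$. Moreover, the symbol of $\boldsymbol\chi^X-\boldsymbol\chi$ is $O(|k|)$, and $\int d^2k\,e^{-cnk^2}/|k|\lesssim\vartheta$. Hence

$$C^\mu(r)=C^>(r)+C^Z(r)+O(\vartheta),\qquad C^Z(r)=\kappa+O(|r|\vartheta).\tag{25}$$

Introduce the Hermite polynomials $H_1(y)=y$, $H_2(y)=y^2-\kappa$ and $H_3(y)=y^3-3\kappa y$. We sum Eq. (24) against $V$ and use Eqs. (6), (7) and (25). Since $R\approx0$ and $\varepsilon PY\approx0$, the outcome is

$$E\approx-\mu W-\frac gLH_3(W).\tag{26}$$

The same equations, together with $C^>(r)=\frac12\hat G\ln n+O(1+|r|)$, give

$$L\mu-3g\kappa=L\varepsilon+a\ln n+O(1)\ge c\lambda .\tag{27}$$

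The lower limit on the temperature enters here.

Finally, apply $Q$ to Eq. (20). With the stochastic convolution $Z=\mathcal GQ\,dM$, we get

$$QX=Z+\mathcal G\big[(\mu+\mathcal D)(QX-W)+\mu W+QE+Q\,\delta\eta\big].$$

The first term in the bracket is $\approx0$ by Eq. (19), and $(1-Q)E=B\mathcal DE\approx0$ by Eq. (11). Equation (26) therefore leads to the closed equation

$$W=Z+\rho+\mathcal G\Big[-\frac gLH_3(W)+\Psi''\Big],\qquad\|\rho\|_4\prec\vartheta\Lambda,\quad\|\Psi''\|_{4/3}\prec\vartheta\Lambda^3/L .\tag{28}$$

## Correlation functions

**The Gaussian part.** If $M$ is replaced by a Brownian motion with covariance rate $2\boldsymbol\chi^X$, then $Z$ becomes a Gaussian field with equal-time covariance $C^Z$. This replacement changes each fixed joint moment of $Z$ by an amount $\prec L^{-1/6}$, uniformly in the positions and times.

To see this, use $M$ before a time $s$ and an independent Brownian motion after it, and differentiate the moment with respect to $s$. Itô's formula gives second-order terms proportional to $\Gamma^X-2\boldsymbol\chi^X$, and jump terms with an extra factor $L^{-1/2}$. All moments of the partial integrals are $O(\lambda^{C})$, because $|\Gamma^X_{ij}|\lesssim e^{-c|i-j|}$. Integration over $s$ costs a factor $\lambda$. Equation (21) then bounds the total by $\lambda^C\Lambda/\sqrt L\prec L^{-1/6}$.

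Let

$$\Theta_k=(\mu+\mathcal D)^{-1}H_k(Z),\qquad v=-\frac gL\,\mathcal GH_3(Z).$$

Equation (9) implies $|(\mu+\mathcal D)^{-1}|_p^p\lesssim1/\mu$. For the Gaussian field, Wick's theorem and Hölder's inequality thus give

$$\mu\langle\Theta_k(\mu+\mathcal D)\Theta_k\rangle=k!\,\mu\sum_r(\mu+\mathcal D)^{-1}_{0r}\,C^Z(r)^k\lesssim1 .$$

The same bound holds with $\mathcal GH_3(Z)$ in place of $\Theta_3$, by Minkowski's inequality for each Fourier mode. All moments of a Gaussian polynomial of fixed degree are controlled by the second one.

These bounds carry over to the true $Z$ by the moment comparison. Indeed, the kernels of $\mu\mathcal G$, $\sqrt\mu\,\mathsf d\mathcal G$ and their static counterparts have bounded total mass. For every fixed $p$ and $k\le3$ we obtain

$$\|Z\|_p\lesssim\sqrt\lambda,\qquad\mu\|\Theta_k\|_p+\sqrt\mu\,\|\mathsf d\Theta_k\|_p\lesssim1,\qquad\|v\|_p+\mu^{-1/2}\|\mathsf dv\|_p\lesssim1/\lambda .\tag{29}$$

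Orthogonality of $H_1$ and $H_3$ similarly gives $|\langle Z_0v_r\rangle|\prec L^{-1/6}$. Summation by parts in $H_k(Z)=(\mu+\mathcal D)\Theta_k$ shows that any translation covariant field $F$ satisfies

$$|\langle H_k(Z)F\rangle|\lesssim\|F\|_{4/3}+\mu^{-1/2}\|\mathsf dF\|_{4/3}.\tag{30}$$

**The remainder.** Following Da Prato and Debussche [21], we subtract the explicit terms and write $W=Z+v+\rho+w$. By Eq. (28),

$$\partial_sw=-(\mu+\mathcal D)w-\frac gL\big[H_3(W)-H_3(Z)\big]+\Psi'' .$$

Put $\mathcal N^2=\langle w^2\rangle+\mu^{-1}\langle w\mathcal Dw\rangle$, which also bounds $c\mu^{-1}\|\mathsf dw\|_2^2$. We multiply the equation by $Lw$ and use stationarity. Since $\|w\|_4\prec\Lambda$, all terms containing $\rho$ or $\Psi''$ are $\prec\vartheta\Lambda^4$. Hence

$$L\mu\,\mathcal N^2+g\big\langle w[H_3(Z+w)-H_3(Z)]\big\rangle\le g\big|\big\langle w[H_3(Z+w+v)-H_3(Z+w)]\big\rangle\big|+C\lambda^C\vartheta\Lambda^4 .$$

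On the left we use $w[(Z+w)^3-Z^3]\ge w^4/4$ and Eq. (27). The bracket on the right equals

$$3H_2(Z)v+6Zwv+3w^2v+3Zv^2+3wv^2+v^3 .$$

Its first term is estimated by Eq. (30) with $F=wv$, and the others by Hölder's inequality and Eq. (29). This gives

$$\lambda\mathcal N^2+\|w\|_4^4\lesssim\lambda^{-1}\mathcal N+\lambda^{-1/2}\mathcal N\|w\|_4+\lambda^{-1}\|w\|_4^3+\lambda^C\vartheta\Lambda^4 ,$$

and Young's inequality reduces it to

$$\lambda\mathcal N^2+\|w\|_4^4\lesssim\lambda^{-3}+\lambda^C\vartheta\Lambda^4 .\tag{31}$$

We can now bound $\Lambda$. Equations (18), (28), (29) and (31), applied to $\varphi=Y+Z+v+\rho+w$, give $\Lambda\prec1+\vartheta^{1/4}\Lambda$. Thus $\Lambda\prec1$ for large $L$, and Eq. (31) yields $\mathcal N\lesssim\lambda^{-2}$.

It follows that $\|v+w\|_2^2\lesssim\lambda^{-2}$, and Eq. (30) gives $|\langle Z_0w_r\rangle|\lesssim\lambda^{-2}$. All other cross terms are smaller by a power of $L$, so

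$$\langle W_0W_r\rangle=C^Z(r)+O(\lambda^{-2}).$$

For the rough part, translation invariance gives $\langle\varphi_0\varphi_r\rangle-\langle W_0W_r\rangle=\langle[(1+Q)Y]_0\,\varphi_r\rangle$. We average Eq. (23) with $F=\varphi_r$ and bound $\langle\delta\zeta\rangle$ by Eqs. (13) and (14). The difference is then $C^>(r)+O(\vartheta)$. Adding the two parts and using Eq. (25) proves Eq. (8). ∎

## Results

Define $\xi_\alpha=(D_\alpha/\mu)^{1/2}$ for $\alpha=1,2$, and $\bar r^2=r_1^2/\xi_1^2+r_2^2/\xi_2^2$. We insert the local central limit theorem [15] in $C^\mu=\boldsymbol\chi\int_0^\infty e^{-\mu s}p_s\,ds$. For $\bar r$ bounded away from zero, Eq. (8) becomes

$$L\,G(r)=\hat G\,K_0(\bar r)+O\big((\ln L)^{-2}\big).\tag{32}$$

Thus $\xi_\alpha$ is the length that Ref. [5] extracts by fitting a Bessel function. A change of $b$ in Eq. (7) would alter Eq. (32) at order $1/\ln L$, so the theorem fixes this constant as well. To leading order,

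$$\xi_\alpha\simeq\left(\frac{D_\alpha}{a+x}\,\frac L{\ln L}\right)^{1/2},\qquad x=\frac{L\varepsilon}{\ln L}.\tag{33}$$

In particular, $\xi_\alpha/\sqrt L\to0$ at $T_c$ and at every fixed value of $tL$. The scaling function in the variable $tL$ suggested by dimensional analysis is therefore zero, and the appropriate variable is $tL/\ln L$. The exponent $\theta=2$ survives as the limit of $\ln L/\ln\xi_\alpha$.

In the 1+2d geometry all constants are elementary. At $T_c$ we have $\chi=(\sqrt{41}+5)/8$, $\tau=(\sqrt{41}-5)/8$ and $D_1=D_2=1/4$. The chain has $m^{\rm eq}=\chi h-g_0(\chi h)^3+\dots$ with $g_0=\frac12-\frac1{6\chi^2}$. The cubic term in Eq. (4) is then $\frac13\tau^2P\varphi^3-g_0(P\varphi)^3$, and $g=\frac12-3\tau^2$.

The square lattice Green function gives $C^\mu(0)=(\chi/\pi)\ln(8/\mu)+o(1)$ and $(P^2C^\mu)(0)=C^\mu(0)-\chi+o(1)$. With $\xi^{-2}=4\mu$, Eq. (7) reads

$$\frac L{\xi^2}=\frac{12g\chi}\pi\ln(32\xi^2)-12g_0\chi\approx4.440\ln\xi+0.544 .\tag{34}$$

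Asymptotically $\xi\simeq0.671\,(L/\ln L)^{1/2}$. The effective exponent of Eq. (34) is

$$\theta_{\rm eff}=\frac{d\ln L}{d\ln\xi}\approx2+\frac1{\ln\xi+0.123}.\tag{35}$$

Table 1 compares Eq. (34) with the function $0.254\,(L+14\sqrt L)^{1/2}$ that Hucht and Angst fitted to their simulations [5].

**Table 1.** Critical correlation length in the 1+2d geometry.

| $L$ | 32 | 64 | 128 | 256 | 512 | 1024 |
|---|---|---|---|---|---|---|
| $\xi$, Eq. (34) | 2.59 | 3.31 | 4.28 | 5.59 | 7.37 | 9.79 |
| $\xi$, fit of Ref. [5] | 2.68 | 3.37 | 4.30 | 5.56 | 7.31 | 9.75 |
| $\theta_{\rm eff}$, Eq. (35) | 2.93 | 2.76 | 2.63 | 2.54 | 2.47 | 2.42 |

For $L\ge64$ the deviation stays within the 2% uncertainty of the fitted amplitude. The logarithm also accounts for the value $\theta_{\rm eff}\approx3$ seen in small systems. This comparison is a check and not part of the proof, which is asymptotic in $L$. The predicted amplitude is $\hat G=2\chi/\pi=0.907$, against the measured $0.93(1)$.

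In the 2+1d geometry $\chi=1/(2\tau)=2.664$ and $D_1=1/2$. Here $D_2$ is the squared second-moment correlation length of the square lattice Ising model, and its high-temperature series [22] gives $D_2\approx0.52$. We find $\hat G\approx0.83$ and $\xi_2/\xi_1\approx1.02$, to be compared with $0.85(1)$ and $1.03(2)$ from Ref. [5].

We add a conjecture on higher dimensions. With three perpendicular directions the sum in Eq. (6) has a finite limit, which is positive in the 1+3d geometry. This suggests $\mu\propto1/L$, and hence $\theta=2$ in place of the value $\theta=1$ predicted in Ref. [5]. Our error bounds are too weak to prove this.

## Conclusion

We derived the perpendicular correlation function of the 1+2d and 2+1d sheared Ising models at infinite velocity from their nonequilibrium dynamics. At the bulk critical temperature, fluctuations generate a squared mass of order $\ln L/L$. The correlation length therefore grows as $(L/\ln L)^{1/2}$, with an amplitude given by equilibrium properties of a single layer. The same mass suppresses the remaining nonlinearity, which is why the Ornstein-Zernike form becomes exact. For sheared chains, the resulting equation for $\xi$ explains quantitatively the corrections to scaling found in Ref. [5].

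The theorem has an additive error and does not resolve the far exponential tail of $G$. It also leaves open the transition of the film itself at lower temperatures, the variant with one common random displacement, and finite shear velocities.

## References

1. S. Katz, J. L. Lebowitz and H. Spohn, Phys. Rev. B **28**, 1655 (1983).
2. D. Kadau, A. Hucht and D. E. Wolf, Phys. Rev. Lett. **101**, 137205 (2008).
3. A. Hucht, Phys. Rev. E **80**, 061138 (2009).
4. S. Angst, A. Hucht and D. E. Wolf, Phys. Rev. E **85**, 051120 (2012).
5. A. Hucht and S. Angst, *Sheared Ising models in three dimensions*, arXiv:1207.3970 (2012).
6. H. Ikeda and H. Nakano, arXiv:2412.02111.
7. C. Stahl and E. Lake, arXiv:2607.14383.
8. H. W. Diehl, D. Grüneberg and M. A. Shpot, Europhys. Lett. **75**, 241 (2006).
9. M. Cassandro, R. Marra and E. Presutti, J. Stat. Phys. **78**, 1131 (1995); **88**, 537 (1997).
10. J.-C. Mourrat and H. Weber, Commun. Pure Appl. Math. **70**, 717 (2017).
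11. L. Cardoso, C. Landim and K. Tsunoda, arXiv:2603.09039.
12. R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. **46**, 983 (1987).
13. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. I.
14. D. W. Stroock and B. Zegarlinski, Commun. Math. Phys. **149**, 175 (1992); F. Martinelli, *Lectures on Glauber dynamics for discrete spin models*, Lect. Notes Math. **1717** (Springer, 1999).
15. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
16. T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).
17. M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
18. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
19. T. J. Lyons and W. A. Zheng, Astérisque **157–158**, 249 (1988).
20. P. Gonçalves and M. Jara, Arch. Ration. Mech. Anal. **212**, 597 (2014).
21. G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003).
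22. M. E. Fisher and R. J. Burford, Phys. Rev. **156**, 583 (1967).
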